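\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\XX{\mathbf X}
\newcommand\half{\tfrac12}

\title{Breaking Bivariate Records: A Proof by Swapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For independent uniform observations in the unit square, Fill showed that the
number of Pareto records broken by a record-setting observation has a
Geometric$(1/2)$ limit law. We give a short proof, free of integration, in which
each factor $1/2$ comes from swapping the second coordinates of two
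observations. The same swap yields Fill's finite-sample error bound, with the
optimal constant.
\end{abstract}

\maketitle

\section{Introduction and main result}
\label{S:intro}

The subject of this note is a regularity in the breaking of bivariate records
that Daniel~Q.\ Naiman noticed in simulations and Fill~\cite{Fill21}
established: in the limit, a new record breaks no earlier record with
probability $1/2$, exactly one with probability $1/4$, and so on. We show that
a single symmetry accounts for this. Our terminology is that of~\cite{Fill21},
restricted to the plane; in particular, records are \emph{small} values.

Let $\XX^{(i)} = (X^{(i)}, Y^{(i)})$, $i \geq 1$, be independent uniform points
of $(0,1)^2$. The relation $(x, y) \prec (x', y')$ means that $x < x'$ and
$y < y'$, and $H_n := 1 + \frac12 + \dots + \frac1n$.

\begin{definition}
(a)~For $j \leq n$, the observation $\XX^{(j)}$ is a \emph{current record} at
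time~$n$ if no $i \leq n$ has $\XX^{(i)} \prec \XX^{(j)}$.

(b)~The observation $\XX^{(n)}$ \emph{sets a record} if it is a current record
at time~$n$. It then \emph{breaks} those current records $\XX^{(j)}$ of time
$n - 1$ for which $\XX^{(n)} \prec \XX^{(j)}$.

(c)~If $\XX^{(n)}$ sets a record, $K_n$ is the number of records it breaks; if
not, $K_n := -1$.
\end{definition}

The result to be proved is the main theorem of~\cite{Fill21}.

\begin{theorem}[Fill]
\label{T:main}
As $n \to \infty$, the conditional law of $K_n$ given $K_n \geq 0$ converges to
the law of $G - 1$, where $G$ is {\rm Geometric}$(1/2)$. That is,
$\P(K_n = k \mid K_n \geq 0) \to 2^{-(k+1)}$ for every integer $k \geq 0$.
\end{theorem}

We work with tail probabilities, and the proof has two steps.
Section~\ref{S:zero} recalls why $\P(K_n \geq 0) = n^{-1} H_n$.
Section~\ref{S:tail} shows, by swapping two coordinates, that
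$\P(K_n \geq k + 1)$ is half of $\P(K_n \geq k)$ up to an error of at most
$n^{-1}$. Together these give
\begin{equation}
\label{tail}
0 \leq 2^{-k} - \P(K_n \geq k \mid K_n \geq 0) \leq H_n^{-1}
\qquad (n \geq 1,\ k \geq 0),
\end{equation}
and with it the theorem.

Fill also proved a finer estimate \cite[Thm.~3.9]{Fill21}. In
Section~\ref{S:point}, which is not needed for Theorem~\ref{T:main}, we use the
swap a second time to recover that estimate in the form
\begin{equation}
\label{remainder}
\left| \P(K_n = k)
- \frac{H_n}{2^{k+1} n} + \frac{k - 1}{2^{k+2} n} \right|
\leq \frac{1}{4 n^2}
\qquad (n \geq 1,\ k \geq 0).
\end{equation}
The constant proved in~\cite{Fill21} for all $n$ and $k$ is $1/2$. The value
$1/4$, which is best possible, was suggested there on numerical evidence
\cite[Rmk.~3.11(a)]{Fill21}.

We know of two earlier proofs of Theorem~\ref{T:main}. The original
one~\cite{Fill21} finds, in three cases, the joint density of the new record,
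the records it breaks, and their two neighbors, and then extracts recurrences
in~$k$ from integrals of dimension up to $2k + 6$. The second~\cite{Fill23}
establishes a Poisson-process description of the limit in every dimension and
then specializes it to the plane. Naiman and Torcaso~\cite{NT} obtained the same
limit law in a related model by means of iterated integrals and sums, and left
open why the two answers agree. The swap proves their theorem as well
(Remark~\ref{R:NT}).

The plan of seeking a halving recurrence in~$k$ is Fill's, and the recurrences
of \cite[Lemma~3.7]{Fill21} are first differences of special cases of our
Lemma~\ref{L:swap}. Our contribution is to see that the tail form has a direct
proof by symmetry, so that neither a density nor a separate calculation of
$\P(K_n = 0)$ is required. The simplest instance of this symmetry is used
in~\cite{NT} for the case $k = 0$ of their model. Reading a planar sample from
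left to right is a classical device (see \cite{BS}). The swap can be viewed as
a finite counterpart of another classical fact, that each lower record of an
infinite uniform sequence is a uniform fraction of the one before
(see \cite{ABN}). No result of these works is assumed below.

\medskip

From now on $n \geq 1$ is fixed, and we discard the null event that two
observations tie in some coordinate. We call $\XX = (X, Y) := \XX^{(n)}$ the
\emph{new} point and $\XX^{(1)}, \dots, \XX^{(n-1)}$ the \emph{old} points. The
second coordinate of a point is its \emph{height}. The events
\[
S := \{\XX \text{ is the lowest of the $n$ points}\}, \qquad
W := \{\XX \text{ is the leftmost}\}
\]
are independent, each has probability $n^{-1}$, and each implies $K_n \geq 0$.

\section{The probability that $K_n \geq 0$}
\label{S:zero}

Both the following formula and its proof are standard.

\begin{proposition}
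\label{P:zero}
The new point sets a record with probability $n^{-1} H_n$.
\end{proposition}

\begin{proof}
For each $j = 1, \dots, n$, the new point is $j$th from the left with
probability $1/n$. It then sets a record just when it is the lowest of the $j$
leftmost points. This has conditional probability $1/j$, because the heights
are i.i.d.\ and independent of the first coordinates. Sum over~$j$.
\end{proof}

\section{The probability that $K_n \geq k$}
\label{S:tail}

This section contains the swap and completes the proof of
Theorem~\ref{T:main}.

\subsection{A recurrence relation}

Let $h_0$ be the least height of an old point to the left of~$\XX$, with
$h_0 := 1$ if there is no such point. For $k \geq 0$, let
\[
h_{k+1} := \text{the height of the leftmost old point lower than $h_k$},
\]
with $h_{k+1} := 0$ if there is no such point. An old point is a current record
at time $n - 1$ precisely when it is lower than all old points to its left. So
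the positive terms of $h_1 \geq h_2 \geq \cdots$ list, from left to right, the
heights of those current records that lie to the right of~$\XX$. The new point
sets a record if and only if $Y < h_0$, and it then breaks exactly those records
in the list that are higher than~$Y$. Hence
\begin{equation}
\label{levels}
\{K_n \geq k\} = \{Y < h_k\}, \qquad k \geq 0.
\end{equation}

For Theorem~\ref{T:main}, the event~$A$ in the next lemma will be the whole
sample space~$\Omega$.

\begin{lemma}
\label{L:swap}
If $k \geq 0$ and the event~$A$ depends only on first coordinates, then
\begin{equation}
\label{swap}
\P(K_n \geq k;\, A) = 2 \P(K_n \geq k + 1;\, A) + \P(K_n = k;\, A \cap S).
\end{equation}
\end{lemma}

\begin{proof}
We partition the event $A \cap \{Y < h_k\}$. On it, no old point is lower than
$h_k$ if and only if $\XX$ is the lowest point and $Y > h_{k+1}$.
By~\eqref{levels}, this case contributes the last term of~\eqref{swap}. What
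remains is the disjoint union over $i < n$ of the events
\[
D_i := A \cap \{Y < h_k\} \cap
\{\XX^{(i)} \text{ is the leftmost old point lower than $h_k$}\}.
\]

Fix~$i$ and \emph{swap the heights $Y$ and $Y^{(i)}$}, leaving all other
coordinates alone (Figure~\ref{F:swap}). This map preserves probability and is
its own inverse. It also sends $D_i$ into itself, because on $D_i$ both swapped
heights are below~$h_k$. In detail: $A$ is unaffected, and so is~$h_0$, since
$Y^{(i)} < h_0$ places $\XX^{(i)}$ to the right of~$\XX$. If $j \leq k$ and
$h_j$ is unchanged, then the same old points are lower than $h_j$ as before, and
the same one of them is leftmost. For $j < k$ that point has height
$h_{j+1} \geq h_k$, so it takes no part in the swap and $h_{j+1}$ is unchanged.
For $j = k$ it is the point with index~$i$.

Thus $Y < Y^{(i)}$ and $Y > Y^{(i)}$ are equally likely on~$D_i$. Since
$h_{k+1} = Y^{(i)}$ there, \eqref{levels} gives
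$\P(D_i) = 2 \P(K_n \geq k + 1;\, D_i)$. The events $D_i$ cover
$A \cap \{K_n \geq k + 1\}$, so summing over~$i$ proves~\eqref{swap}.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=3.8]
\foreach \dx/\yold/\ynew/\kk in {0/0.45/0.25/2, 1.45/0.25/0.45/1}{
  \begin{scope}[shift={(\dx,0)}]
  \fill[gray!15] (0,0) rectangle (1,0.65);
  \draw (0,0) rectangle (1,1);
  \draw[thick] (0.12,1) |- (0.42,0.85) |- (0.65,0.65)
     |- (0.88,\yold) |- (1,0.1);
  \fill (0.12,0.85) circle (0.016);
  \fill (0.42,0.65) circle (0.016);
  \fill (0.65,\yold) circle (0.016);
  \fill (0.88,0.1) circle (0.016);
  \draw[dashed] (0.25,1) |- (1,\ynew);
  \filldraw[fill=white] (0.25,\ynew) circle (0.018);
  \draw[dotted] (0,0.85) -- (0.12,0.85);
  \node[below] at (0.25,\ynew) {\small $\XX$};
  \node[below] at (0.65,\yold) {\small $\XX^{(i)}$};
  \node[left] at (0,0.85) {\small $h_0$};
  \node[left] at (0,0.65) {\small $h_1$};
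  \node[below] at (0.5,0) {\small $K_n = \kk$};
  \end{scope}}
\end{tikzpicture}
\caption{The swap for $k = 1$. Solid dots are the current records at time
$n - 1$. Both moving points stay in the shaded strip below~$h_k$, and an outcome
with $K_n \geq k + 1$ is paired with one having $K_n = k$.}
\label{F:swap}
\end{figure}

\subsection{Proof of Theorem~\ref{T:main}}

Put $q_k := \P(K_n \geq k \mid K_n \geq 0)$. Take $A = \Omega$ in~\eqref{swap},
bound the last term by $\P(S) = n^{-1}$, and divide by
$\P(K_n \geq 0) = n^{-1} H_n$. The result is
\[
\half \bigl( q_k - H_n^{-1} \bigr) \leq q_{k+1} \leq \half q_k.
\]
As $q_0 = 1$, induction on~$k$ gives $2^{-k} - H_n^{-1} \leq q_k \leq 2^{-k}$,
which is~\eqref{tail}. Since $H_n \to \infty$, we conclude that
$q_k - q_{k+1} \to 2^{-(k+1)}$.\qed

\begin{remark}
\label{R:NT}
Naiman and Torcaso~\cite{NT} count the Pareto records broken by the latest of
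the points $(i, V_i)$, where the $V_i$ are i.i.d.\ and continuously
distributed. The latest point is always extreme in the first coordinate, and
only relative orders matter. So, after both axes are reversed, their model with
$n$ points is ours conditioned on~$W$. With $A = W$ and $\P(S \mid W) = n^{-1}$,
the argument just given shows that
\[
0 \leq 2^{-k} - \P(K_n \geq k \mid W) \leq n^{-1}.
\]
Their limit theorem and Fill's therefore come from two cases of the one
identity~\eqref{swap}.
\end{remark}

\section{The probability that $K_n = k$}
\label{S:point}

To reach~\eqref{remainder}, we evaluate the last term of~\eqref{swap} instead of
bounding it.

\subsection{The exact probability}

As in~\cite{Fill21}, let $C_j := \P(K_n = j;\, W \cap S)$ for $j \geq 0$. These
numbers sum to $\P(W \cap S) = n^{-2}$. For $k \leq n - 3$ the next formula
appears in the proof of \cite[Thm.~3.9]{Fill21}; in fact it holds without
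restriction.

\begin{proposition}
\label{P:exact}
Set $c_0 := 1/4$ and $c_i := (i - 3) 2^{-(i+2)}$ for $i \geq 1$. Then, for all
$k \geq 0$,
\begin{equation}
\label{exact}
\P(K_n = k) = \frac{H_n}{2^{k+1} n} - \frac{k - 1}{2^{k+2} n}
+ \sum_{j=0}^{k} c_{k-j} C_j.
\end{equation}
\end{proposition}

\begin{proof}
For any event~$E$, define the polynomial
$f_E(z) := \sum_{k \geq 0} \P(K_n = k;\, E) z^k$. Rewrite~\eqref{swap} as
\[
\P(K_n \geq k + 1;\, A) = \P(K_n = k;\, A) - \P(K_n = k;\, A \cap S),
\]
multiply by $(1 - z) z^k$, and sum over $k \geq 0$. The left side becomes
$f_A(1) - f_A(z)$, and so
\[
f_A(z) = \frac{f_A(1) + (1 - z) f_{A \cap S}(z)}{2 - z}.
\]
Use this with $A = \Omega$, where $f_\Omega(1) = n^{-1} H_n$, and with $A = W$,
where $f_W(1) = n^{-1}$. Reflection in the diagonal of the square shows that
$f_S = f_W$, so the two equations combine to give
\[
f_\Omega(z) = \frac{H_n}{n} \cdot \frac{1}{2 - z}
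+ \frac1n \cdot \frac{1 - z}{(2 - z)^2}
+ \Bigl( \frac{1 - z}{2 - z} \Bigr)^2 \sum_{j \geq 0} C_j z^j.
\]
The coefficients of $z^i$ in $(2 - z)^{-1}$ and $(2 - z)^{-2}$ are $2^{-(i+1)}$
and $(i + 1) 2^{-(i+2)}$. Writing $1 - z = (2 - z) - 1$, we find that those in
$(1 - z)/(2 - z)^2$ and $(1 - z)^2/(2 - z)^2$ are $-(i - 1) 2^{-(i+2)}$
and~$c_i$. Comparison of the coefficients of $z^k$ now yields~\eqref{exact}.
\end{proof}

\subsection{The error bound}

\begin{theorem}
Inequality~\eqref{remainder} holds, and its constant $1/4$ cannot be lowered.
\end{theorem}

\begin{proof}
Because $|i - 3| \leq 2^i$ for $i \geq 1$, every $|c_i|$ is at most $1/4$. The
sum in~\eqref{exact} is therefore at most $\frac14 \sum_j C_j = \frac14 n^{-2}$
in absolute value. Equality holds for $n = 1$ and $k = 0$, where $C_0 = 1$.
\end{proof}

\begin{example}
Let $n = 4$. On $W \cap S$ the new point breaks all the current records, and
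these number $1$, $2$, or $3$ with conditional probabilities $\frac26$,
$\frac36$, $\frac16$. This gives the first row of the table below, whose entries
are in units of $1/96$. The second and fourth rows start from $\P(W) = 1/4$ and
$\P(K_4 \geq 0) = 25/48$. By~\eqref{swap}, one moves right along either of them
by subtracting the entry above and halving. The third and fifth rows are their
successive differences.
\[
\begin{array}{l|rrrrr}
k & 0 & 1 & 2 & 3 & 4 \\ \hline
\P(K_4 = k;\, W \cap S) & 0 & 2 & 3 & 1 & 0 \\
\P(K_4 \geq k;\, W) & 24 & 12 & 5 & 1 & 0 \\
\P(K_4 = k;\, W) = \P(K_4 = k;\, S) & 12 & 7 & 4 & 1 & 0 \\
\P(K_4 \geq k) & 50 & 19 & 6 & 1 & 0 \\
\P(K_4 = k) & 31 & 13 & 5 & 1 & 0
\end{array}
\]
The last row agrees with \cite[Example~3.10]{Fill21}.
\end{example}

\begin{remark}
The swap acts at one fixed time~$n$. It does not address Fill's conjecture
\cite[Conj.~4.1]{Fill21} that the Geometric frequencies also emerge almost
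surely along a single sequence of observations.
\end{remark}

\end{document}
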